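\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{Def}[prop]{Definition}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\we}{\mathrm{we}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Xwe}{X_{\mathrm{we}}}
\newcommand{\Fwe}{F_{\mathrm{we}}}
\newcommand{\asm}{{\textstyle\int}}
\DeclareMathOperator*{\colim}{colim}

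\title{Classifying fibrations by homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
A classification theorem usually lists the components of some category. A finer
result describes the homotopy type of that category. Fibrations are the standard
example.

\begin{Def}
Fix spaces $X$ and $F$. An object of $\Fib(X,F)$ is a map $E\to B$ such that $B$ is
weakly equivalent to $X$ and every homotopy fiber is weakly equivalent to $F$. A
morphism is a commutative square whose maps $E\to E'$ and $B\to B'$ are weak
equivalences.
\end{Def}

Stasheff \cite{St} and May \cite{Ma} classified such maps by homotopy classes of maps
from $X$ to $B\we(F,F)$, the classifying space of the monoid of self weak equivalences
of $F$. Blomgren and Chach\'olski \cite{BC} determined the whole homotopy type of
$\Fib(X,F)$. As this category is large, they use the following notion.

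\begin{Def}
A small subcategory $D\subset\calc$ is a {\bf core} of $\calc$ if every small
subcategory containing $D$ lies in a small subcategory $D'\subset\calc$ for which
$D\subset D'$ induces a weak equivalence of nerves.
\end{Def}

\begin{thmA}[\cite{BC}]
There is a core of\/ $\Fib(X,F)$ and a map from its nerve to a model of
$B\we(X,X)$ which has a section and has homotopy fiber\/ $\map(X,B\we(F,F))$.
\end{thmA}

Their main result concerns an object $X$ of an arbitrary model category $\calm$. Let
$\Xwe$ be the category formed by the objects weakly equivalent to $X$ and the weak
equivalences between them.

\begin{thmB}[\cite{BC}]
For every small category $I$, the category\/ $\Fun(I,\Xwe)$ has a core, and the nerve
of this core is weakly equivalent to\/ $\map(NI,B\we(X,X))$.
\end{thmB}

We give a short proof of both theorems, with the hypotheses of \cite{BC} and with the
model of $\we(X,X)$ used there. The point is that Theorem B follows formally from a
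statement about components, namely that $\pi_0\Fun(J,\Xwe)$ depends only on the weak
homotopy type of $J$. By the Yoneda lemma, this forces $\pi_0\Fun(J,\Xwe)$ to be the
set $[J,\Xwe]$ of homotopy classes. The category $\Fun(I,\Xwe)$ inherits the same
property, and so
\[
[J,\Fun(I,\Xwe)]=\pi_0\Fun(J\times I,\Xwe)=[J\times I,\Xwe].
\]
This is the universal property of a mapping space. The statement about components is
proved by writing down a homotopy inverse to restriction along a weak equivalence.

The proof in \cite{BC} is an induction on the cells of $NI$. It needs a clutching
construction, homotopy pull-backs of large categories, and compatible systems of cores,
and it yields homotopy invariance in $I$ as a corollary. Reversing the order removes all
of these from the proof of Theorem B. The delooping machinery is not needed either.
One can also approach Theorem B through the theorem that $\infty$-categorical
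localization commutes with functor categories \cite[7.9.8]{C3}; see \cite{KS} for a
related comparison, and \cite{Li} for a recent result on components in the setting of
manifold calculus. Those results are not used here, and neither is any result of
\cite{BC}. Apart from textbook facts, we quote only the two properties of bounded
functors stated in \ref{pt bounded}, which serve to handle the chosen model of
$\we(X,X)$.

Most ingredients have precedents. On the level of homotopy categories, the invariance
theorem \ref{thm invariance} is due to Cisinski \cite[1.3]{C1}, who derives it from his
theorem on the minimal basic localizer. Our direct proof uses a relative form of the
usual argument for cosimplicial frames \cite[3.6.8, 5.4.1]{Ho}; similar frames over a
space occur in \cite{KS}. The case $I=[0]$ of Theorem B goes back to Dwyer and Kan
\cite{DK}. The functor $\Psi$ in our proof of that case, and the reduction of Theorem A
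to a fixed base, are adapted from \cite{BC}. Representability was applied to the
classical classification by Allaud \cite{Al}, and components of functor categories are
used to detect weak equivalences in \cite{C2}. Our contribution is the formal deduction
in Section~\ref{sec invariant}, together with the short direct proofs of its inputs.

\section{Categorical constructions and notation}

\begin{point}
We work in ZFC, without universes. Categories have sets of morphisms between any two
objects. Quotients of classes are formed by Scott's trick, and we use the fact that ZFC
allows a countable sequence of dependent choices from a class.

Two functors are {\bf homotopic} if a finite zig-zag of natural transformations joins
them. This defines {\bf homotopy equivalences} of categories of any size. For small $J$,
the homotopy classes of functors $J\to\calc$ form $\pi_0\Fun(J,\calc)$. Over categories
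are written $A/a$ and $\Psi/Y$.
\end{point}

\begin{point}
Spaces are simplicial sets, contractible means weakly contractible, and $\map$ is the
derived mapping space. The simplex category of a space $K$ is denoted by $\Delta/K$; its
nerve and the nerve of its opposite are weakly equivalent to $K$. For a small category
$A$, the functor $\epsilon\colon\Delta/NA\to A$ sends a string of arrows to its last
object.

A functor of small categories is a {\bf weak equivalence} if its nerve is one. Let
$\calh$ be the category of small categories with the weak equivalences inverted, and
write $[J,D]$ for its sets of morphisms. The nerve is an equivalence from $\calh$ to the
homotopy category of spaces \cite[VI.3.3]{Il}. Homotopic functors are equal in $\calh$.
\end{point}

\begin{point}\label{pt classical}
We use three classical theorems.
\begin{enumerate}
\item A degreewise weak equivalence of simplicial spaces induces a weak equivalence of
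diagonals \cite[Chapter IV]{GJ}.
\item Let $T$ be a simplicial object in small categories. The category $\Gr\,T$ has
objects $(n,x)$ with $x$ in $T_n$, and morphisms $(n,x)\to(m,y)$ the pairs
$(\alpha\colon[n]\to[m],\ x\to\alpha^*y)$. Its nerve is weakly equivalent to the
diagonal of $n\mapsto NT_n$ \cite{Th}.
\item If the transition functors of an opfibration of small categories are weak
equivalences, then its fibers are its homotopy fibers. In particular, an opfibration
with contractible fibers is a weak equivalence \cite[\S1]{Qu}.
\end{enumerate}
\end{point}

\begin{point}\label{pt model}
As in \cite{BC}, the model category $\calm$ has all small limits and colimits, a
functorial factorization into a cofibration followed by an acyclic fibration, and a
functorial fibrant replacement $Y\to RY$.

In any model category, a weak equivalence of cofibrant objects is an acyclic cofibration
followed by a left inverse of an acyclic cofibration between cofibrant objects. We refer
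to this fact and its dual as Brown's lemma \cite[1.1.12]{Ho}.
\end{point}

\medskip\noindent
{\bf Part I. Categories.}
This part contains the formal half of the argument. It does not involve model
categories.

\section{Cores}
We first express the existence of a core as the representability of a functor. For a
small category $J$ and any category $\calc$, set
\[
[J,\calc]:=\colim_{D\subset\calc\ \text{small}}[J,D].
\]
Thus an element is given by a morphism $J\to D$ in $\calh$, and two such morphisms are
identified if they agree in a larger small subcategory. This is a contravariant functor
of $J\in\calh$. It is also functorial in $\calc$. Homotopic functors $\calc\to\calc'$
induce the same map, because a zig-zag restricted to a small subcategory of $\calc$
takes place in a small subcategory of $\calc'$.

\begin{prop}\label{prop cores}
Let $S$ be a small category. A category $\calc$ has a core weakly equivalent to $S$ if
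and only if $[-,\calc]\cong[-,S]$. In that case:
\begin{enumerate}
\item a small $D\subset\calc$ is a core if and only if $[-,D]\to[-,\calc]$ is an
isomorphism;
\item every small subcategory of $\calc$ lies in a core;
\item the union of an increasing sequence of cores is a core.
\end{enumerate}
\end{prop}

\begin{proof}
If $D$ is a core, the small $D'\supset D$ for which $D\subset D'$ is a weak equivalence
are cofinal, so $[-,D]\cong[-,\calc]$. This gives both ``only if'' statements.

Now fix an isomorphism $[-,\calc]\cong[-,S]$. For each small $D\subset\calc$, the map
$[-,D]\to[-,S]$ is composition with a morphism $r_D\colon D\to S$ of $\calh$. These
morphisms are compatible with inclusions. We claim that every small subcategory lies in
a $D$ for which $r_D$ is invertible.

Enlarge the given subcategory to a small $D_0$ admitting $u\colon S\to D_0$ in $\calh$
with $r_{D_0}u=\id$. Suppose that $D_n\supset D_0$ has been chosen. The elements $\id$
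and $ur_{D_n}$ of $[D_n,D_n]$ have the same image in $[D_n,S]$, so they agree in some
small $D_{n+1}\supset D_n$. Thus the inclusion $D_n\subset D_{n+1}$ factors through
$r_{D_n}$ in $\calh$. Put $D=\bigcup D_n$. Any pair of vertices of $ND$, and any sphere
in $ND$, comes from some $ND_n$. If the vertices become connected in $NS$, or the sphere
becomes null-homotopic there, the same happens in $ND_{n+1}$. Hence $r_D$ is injective
on components and on homotopy groups. It has the right inverse $u$, so it is invertible,
as claimed.

If $D\subset D'$ and both $r_D$ and $r_{D'}$ are invertible, then $D\subset D'$ is a weak
equivalence. By the claim, every $D$ with $r_D$ invertible is therefore a core. This
proves both ``if'' statements and (2). In an increasing sequence of cores all inclusions
are weak equivalences. So is the inclusion of the first term in the union, and (3)
follows from (1).
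\end{proof}

\begin{cor}\label{cor cores}
Let $f\colon\calc\to\calc'$ be a homotopy equivalence. If one of the two categories has
a core, so does the other, and the cores are weakly equivalent. If $f$ takes a core $D$
into a core $D'$, then $f\colon D\to D'$ is a weak equivalence.
\end{cor}

\begin{proof}
The functor $f$ induces an isomorphism $[-,\calc]\cong[-,\calc']$.
\end{proof}

\section{Invariant categories}\label{sec invariant}

\begin{Def}
A category $\calc$ is {\bf invariant} if every weak equivalence $A\to B$ of small
categories induces a bijection $\pi_0\Fun(B,\calc)\to\pi_0\Fun(A,\calc)$.
\end{Def}

\begin{prop}\label{prop mapping}
Let $\calc$ be an invariant category with a core $D$, and let $I$ be small. Then\/
$\Fun(I,\calc)$ has a core whose nerve is weakly equivalent to\/ $\map(NI,ND)$.
\end{prop}

\begin{lemma}\label{lem yoneda}
If $\calc$ is invariant, the canonical map
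$\gamma\colon\pi_0\Fun(J,\calc)\to[J,\calc]$ is a bijection for every small $J$.
\end{lemma}

\begin{proof}
By assumption $\pi_0\Fun(-,\calc)$ is a functor on $\calh$. Since $\gamma$ is natural for
functors, it is natural on $\calh$. Let $\iota_D\in\pi_0\Fun(D,\calc)$ be the class of
the inclusion of a small subcategory $D$. For $x\in[J,D]$, set $\theta(x)=x^*\iota_D$.
This is unchanged when $D$ is enlarged, so it defines
$\theta\colon[J,\calc]\to\pi_0\Fun(J,\calc)$. For a functor $G\colon J\to D$ we have
$\theta\gamma(G)=G^*\iota_D=G$. For $x\in[J,D]$ we have
$\gamma\theta(x)=x^*\gamma(\iota_D)=x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop mapping}]
We have $\Fun(J,\Fun(I,\calc))=\Fun(J\times I,\calc)$, and $-\times I$ preserves weak
equivalences. Hence $\Fun(I,\calc)$ is invariant. Let $S$ be a small category whose nerve
is weakly equivalent to $\map(NI,ND)$. Applying \ref{lem yoneda} twice, and then
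\ref{prop cores}(1), we get
\[
[J,\Fun(I,\calc)]\cong\pi_0\Fun(J\times I,\calc)\cong[J\times I,\calc]
\cong[J\times I,D]\cong[J,S].
\]
These bijections are natural for functors in $J$, and thus on $\calh$. The result
follows from \ref{prop cores}.
\end{proof}

\medskip\noindent
{\bf Part II. Model categories.}
Here we verify the two hypotheses of \ref{prop mapping} for $\Xwe$: it is invariant, and
it has a core with the homotopy type of $B\we(X,X)$.

\section{Frames and homotopy invariance}

\begin{thm}\label{thm invariance}
If $f\colon A\to B$ is a weak equivalence of small categories, then
$f^*\colon\Fun(B,\Xwe)\to\Fun(A,\Xwe)$ is a homotopy equivalence. In particular $\Xwe$
is invariant.
\end{thm}

Let $K$ be a space and $\Phi\colon\Delta/K\to\calm$ a functor. For a space $L$ over $K$,
let $\Phi(L)$ be the colimit of $\Delta/L\to\Delta/K\to\calm$. Spaces over $K$ are
presheaves on $\Delta/K$, and $L\mapsto\Phi(L)$ is the colimit preserving extension of
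$\Phi$ to them.

\begin{Def}
A {\bf frame} over $K$ is a functor $\Phi\colon\Delta/K\to\Xwe$ such that
$\Phi(\partial\Delta[n])\to\Phi(\Delta[n])$ is a cofibration for every simplex
$\Delta[n]\to K$.
\end{Def}

The restriction of a frame along any map $K'\to K$ is again a frame. The condition in
the definition is cofibrancy for the Reedy structure on $\Delta/K$. Reedy cofibrant
replacement therefore gives, for every $\Phi\colon\Delta/K\to\Xwe$, a frame $P\Phi$ and
an objectwise weak equivalence $P\Phi\to\Phi$ \cite[Chapter 15]{Hi}. It is built degree
by degree from the factorization in \ref{pt model}, so it is functorial in $\Phi$.

\begin{lemma}\label{lem frames}
A frame $\Phi$ over $K$ takes weak equivalences of spaces over $K$ to weak equivalences.
\end{lemma}

\begin{proof}
Monomorphisms are obtained by attaching cells, so $\Phi$ takes them to cofibrations.
Given a simplex $\Delta[n]\to K$ and a non-empty proper subset $T\subset[n]$, let
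$\Lambda_T\subset\Delta[n]$ be the union of the faces $d_i$ with $i\in T$. We show by
induction on $n$ and $|T|$ that $\Phi(\Lambda_T)\to\Phi(\Delta[n])$ is a weak
equivalence. For $|T|=1$ this holds because $\Phi$ is a functor to $\Xwe$. Otherwise
remove one element from $T$ to get $T'$. The inclusion $\Lambda_{T'}\subset\Lambda_T$ is
a push-out of the inclusion of $|T'|$ faces in $\Delta[n-1]$, where $0<|T'|<n$. By
induction $\Phi$ takes it to an acyclic cofibration, and ``2 out of 3'' completes the
step.

In particular $\Phi$ takes horn inclusions, and hence all anodyne maps over $K$, to
acyclic cofibrations. Now apply Brown's lemma.
\end{proof}

\begin{point}\label{pt contractible}
If $L$ is a contractible space over $K$ and $v$ is a vertex of $L$, then
$\Phi(v)\to\Phi(L)$ is a weak equivalence by \ref{lem frames}. So $\Phi(L)$ lies in
$\Xwe$. By ``2 out of 3'', maps of contractible spaces over $K$ and natural weak
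equivalences of frames induce weak equivalences of these objects.
\end{point}

\begin{proof}[Proof of Theorem~\ref{thm invariance}]
For $G\colon A\to\Xwe$, let $\widetilde G=P(G\epsilon)$, a frame over $NA$. Each simplex
$\tau$ of $N(A/a)$ comes with a morphism from its last object to $a$. The composites
$\widetilde G(\tau)\to G(\epsilon\tau)\to G(a)$ define a morphism
\[
\widetilde G(N(A/a))\longrightarrow G(a),
\]
natural in $a$ and $G$. It is a weak equivalence, since $N(A/a)$ is contractible and its
restriction to the vertex $\id_a$ is a weak equivalence. We use the same construction
for functors on $B$.

Factor $N(B/b)\to NB$, functorially in $b$, as a weak equivalence $N(B/b)\to Z_b$
followed by a fibration $Z_b\to NB$. Put $Y_b=NA\times_{NB}Z_b$. The space $Z_b$ is
contractible. Since $Nf$ is a weak equivalence and spaces are right proper, so is $Y_b$.
By \ref{pt contractible}, the formula
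\[
(f_\sharp G)(b):=\widetilde G(Y_b)
\]
defines a functor $f_\sharp\colon\Fun(A,\Xwe)\to\Fun(B,\Xwe)$. We check that it is a
homotopy inverse of $f^*$.

The maps $N(A/a)\to N(B/fa)\to Z_{fa}$ induce maps $N(A/a)\to Y_{fa}$ over $NA$. They
give weak equivalences, natural in $a$ and $G$:
\[
G(a)\longleftarrow\widetilde G(N(A/a))\longrightarrow\widetilde G(Y_{fa})
=(f^*f_\sharp G)(a).
\]

Next let $H\colon B\to\Xwe$, and let $\Phi$ be the restriction of $\widetilde H$ along
$Nf$. This is a frame with a weak equivalence $\Phi\to Hf\epsilon$. It gives weak
equivalences of frames $\widetilde{Hf}\leftarrow P\Phi\to\Phi$. Since
$\Phi(Y_b)=\widetilde H(Y_b)$, we obtain morphisms natural in $b$ and $H$:
\[
(f_\sharp f^*H)(b)\leftarrow(P\Phi)(Y_b)\to\widetilde H(Y_b)\to\widetilde H(Z_b)
\leftarrow\widetilde H(N(B/b))\to H(b).
\]
The last one was treated above. The others are weak equivalences by
\ref{pt contractible}.
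\end{proof}

\section{The spaces of weak equivalences}
We recall the model of $\we(X,X)$ that \cite{BC} takes from \cite{CS2}, and prove the one
property of it that we need.

\begin{point}\label{pt bounded}
A functor $\Delta/K\to\calm$ is {\bf bounded} if it sends the degeneracy morphisms to
isomorphisms. Chach\'olski and Scherer proved the following.
\begin{enumerate}
\item The bounded functors form a model category $\Fun^b(K,\calm)$ with objectwise weak
equivalences and fibrations. A functor $\Phi$ is cofibrant if and only if
$\Phi(\partial\Delta[m])\to\Phi(\sigma)$ is a cofibration for every non-degenerate
$\sigma\colon\Delta[m]\to K$ \cite[21.1]{CS1}.
\item Let $\Phi$ be cofibrant in $\Fun^b(NJ,\calm)$ and let $H\colon J\to\calm$ be a
functor. The adjoint $\epsilon_!\Phi\to H$ of a weak equivalence $\Phi\to H\epsilon$ is a
weak equivalence, where $\epsilon_!$ is the left Kan extension \cite[11.3(1)]{CS1}.
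\end{enumerate}
We need (2) only when $H$ is constant with value $Y$ and $J$ has a terminal object.
Evaluated at that object, it says that $\colim\Phi\to Y$ is a weak equivalence.
\end{point}

\begin{point}\label{pt we}
Let $\Sigma_n=N(\Delta/\Delta[n])$, the nerve of a category with a terminal object. For
$H$ in $\Fun^b(\Sigma_0,\calm)$, let $H[n]$ be its restriction along
$\Sigma_n\to\Sigma_0$. Objects of $\calm$ are regarded as constant functors. Let
$Q\to RX$ be an acyclic fibration in $\Fun^b(\Sigma_0,\calm)$ with $Q$ cofibrant. Define a
space $\we(Q,H)$ by
\[
\we(Q,H)_n:=\{\text{natural weak equivalences }Q[n]\to H[n]\}.
\]
By definition, $\we(X,X)$ is the simplicial monoid $W:=\we(Q,Q)$, and $B\we(X,X)$ is the
diagonal of $n\mapsto NW_n$.

The map $\Sigma_n\to\Sigma_0$ preserves non-degenerate simplices, so $Q[n]$ is cofibrant.
Put $X^n:=\colim Q[n]$. By \ref{pt bounded}(2), $X^n\to RX$ is a weak equivalence, and
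hence so is every $Q[n](\sigma)\to X^n$. It follows that the elements of $W_n$ and the
morphisms of $\Delta$ act on the objects $X^n$ by weak equivalences. It also follows
that, for $Y$ in $\calm$, the set $\we(Q,Y)_n$ is the set of weak equivalences
$X^n\to Y$.
\end{point}

\begin{lemma}\label{lem torsor}
If $Y$ is a fibrant object of $\Xwe$, there is a weak equivalence $y\colon Q\to Y$, and
composition with $y$ is a weak equivalence $W\to\we(Q,Y)$.
\end{lemma}

\begin{proof}
In $\Fun^b(\Sigma_0,\calm)$ the objects $Q$ and $Y$ are weakly equivalent, $Q$ is
cofibrant, and both are fibrant. So $y$ exists. By Brown's lemma it suffices to show that
an acyclic fibration $H\to H'$ induces an acyclic fibration $\we(Q,H)\to\we(Q,H')$.

The functor $K\mapsto N(\Delta/K)$ preserves colimits. Hence a lifting problem for
$\partial\Delta[n]\subset\Delta[n]$ consists of a weak equivalence $Q[n]\to H'[n]$ and a
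lift of it to $H[n]$ over the subspace $N(\Delta/\partial\Delta[n])$ of $\Sigma_n$. We
extend this lift over the remaining non-degenerate simplices
$\sigma\colon\Delta[m]\to\Sigma_n$ in order of dimension. Bounded functors on $\Delta[m]$
are equivalent to functors on its poset of faces. So an extension over $\sigma$ amounts
to a lift of the cofibration $Q[n](\partial\Delta[m])\to Q[n](\sigma)$ against the
acyclic fibration $H[n](\sigma)\to H'[n](\sigma)$, and this lift exists. The resulting
transformation is a weak equivalence by ``2 out of 3''.
\end{proof}

\section{The category of weak equivalences}

\begin{thm}\label{thm core}
The category $\Xwe$ has a core whose nerve is weakly equivalent to $B\we(X,X)$.
\end{thm}

\begin{proof}
Regard $W_n$ as a category with one object and put $\Gamma=\Gr\,W$. By
\ref{pt classical}(2), $N\Gamma$ is weakly equivalent to $B\we(X,X)$. The objects of
$\Gamma$ are the integers $n\geq0$, and a morphism $n\to m$ is a pair
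$(\alpha\colon[n]\to[m],\,g\in W_n)$. Sending it to $\alpha_*g\colon X^n\to X^m$ defines a
functor $\Psi\colon\Gamma\to\Xwe$.

We first show that $\Psi/Y$ is contractible for every fibrant $Y$ in $\Xwe$. By
\ref{pt we}, we have $\Psi/Y=\Gr\,T$, where $T_n$ has the elements $e$ of $\we(Q,Y)_n$ as
objects, and a morphism $eg\to e$ for each $g\in W_n$. The $k$-simplices of $NT_n$ form
the set $\we(Q,Y)_n\times W_n^k$. By \ref{lem torsor} and \ref{pt classical}(1), we may
replace $\we(Q,Y)$ by $W$ without changing the homotopy type of the diagonal. After this
replacement each $T_n$ has the terminal object $1$, so the diagonal is contractible. By
\ref{pt classical}(2), so is $\Psi/Y$.

Now let $D\subset\Xwe$ be any small full subcategory that contains all the $X^n$ and is
closed under $R$. Let $E$ be the comma category of triples $(n,Y,X^n\to RY)$, with $n$ in
$\Gamma$, $Y$ in $D$, and the arrow a weak equivalence. It has projections
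$p\colon E\to\Gamma$ and $q\colon E\to D$. The functor $q$ is an opfibration with
contractible fibers $\Psi/RY$, so it is a weak equivalence. The natural transformations
$\Psi p\to Rq\leftarrow q$ show that $\Psi p=q$ in $\calh$. The functor
$s(n)=(n,X^n,X^n\to RX^n)$ satisfies $ps=\id$ and $qs=\Psi$. Therefore $pq^{-1}$ is a
two-sided inverse of $\Psi\colon\Gamma\to D$ in $\calh$.

Every small subcategory of $\Xwe$ lies in such a $D$. By ``2 out of 3'', an inclusion
between two of them is a weak equivalence. So each such $D$ is a core.
\end{proof}

If $\calm$ is simplicial and $X$ is cofibrant and fibrant, the same proof applies to the
usual monoid of self equivalences, with $X^n=X\otimes\Delta[n]$. For spaces, $B\we(X,X)$
thus has its classical homotopy type.

\medskip\noindent
{\bf Part III. The classification theorems.}
Theorem B is now immediate, and Theorem A is an application of it.

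\section{Theorem B}

\begin{proof}[Proof of Theorem B]
The category $\Xwe$ is invariant by \ref{thm invariance}. By \ref{thm core} it has a core
whose nerve is weakly equivalent to $B\we(X,X)$. Apply \ref{prop mapping}.
\end{proof}

\section{Theorem A}
In this section $\calm$ is the category of spaces. For a map $p\colon E\to B$, let
$E\to\widehat E\to B$ be its functorial factorization into a weak equivalence and a
fibration. The functor $t\colon\Fib(X,F)\to\Xwe$ that takes a map to its target is an
opfibration. Its fiber over $B$ is denoted by $\Ext(B)$. The transition functor
$\psi_*\colon\Ext(B)\to\Ext(B')$ of $\psi\colon B\to B'$ is composition with $\psi$.

\begin{prop}\label{prop ext}
Let $\psi\colon B\to B'$ be a morphism in $\Xwe$.
\begin{enumerate}
\item The functor $\psi_*$ is a homotopy equivalence.
\item $\Ext(B)$ is homotopy equivalent to\/ $\Fun((\Delta/B)^{\op},\Fwe)$. Hence it has a
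core whose nerve is weakly equivalent to\/ $\map(X,B\we(F,F))$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Send $E'\to B'$ to $B\times_{B'}\widehat{E'}\to B$. By right properness, the natural
maps $B\times_{B'}\widehat{E'}\to\widehat{E'}\leftarrow E'$ are weak equivalences. If
$E'\to B'$ is $\psi_*(E\to B)$, then so is the natural map
$E\to B\times_{B'}\widehat{E'}$. Thus we have a homotopy inverse.

\smallskip\noindent
(2): For $\Phi\colon(\Delta/B)^{\op}\to\Fwe$, let $\asm\Phi\to B$ be the diagonal of the
simplicial space $n\mapsto\coprod_{\sigma\in B_n}\Phi(\sigma)$, with its projection to
$B$. For each $\sigma\colon\Delta[n]\to B$ there is a map
\[
u_\sigma\colon\Delta[n]\times\Phi(\sigma)\longrightarrow\Delta[n]\times_B\asm\Phi ,
\]
the diagonal of the maps $\coprod_\alpha\Phi(\sigma)\to\coprod_\alpha\Phi(\sigma\alpha)$,
where $\alpha$ runs over the $k$-simplices of $\Delta[n]$. It is a weak equivalence by
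\ref{pt classical}(1). The maps $u_\sigma$ are compatible with the morphisms of
$\Delta/B$, so $\sigma\mapsto\Delta[n]\times_B\asm\Phi$ is a functor $\Delta/B\to\Fwe$.
Its colimit preserving extension is $L\mapsto L\times_B\asm\Phi$, and so it is a frame.
For a vertex $v$ of $B$, apply \ref{lem frames} to a weak equivalence from
$v\colon\Delta[0]\to B$ to a fibration over $B$. It follows that $u_v$ identifies
$\Phi(v)$ with the homotopy fiber of $\asm\Phi\to B$ over $v$. Together with
\ref{pt classical}(1), this shows that $\asm$ is a functor to $\Ext(B)$.

Conversely, for $p\colon E\to B$ in $\Ext(B)$, let $\Sec(p)(\sigma)$ be the space of lifts
of $\sigma$ to $\widehat E$. Its $k$-simplices are the maps
$\Delta[n]\times\Delta[k]\to\widehat E$ lying over $\sigma\circ\mathrm{pr}_1$. Restriction
to a vertex of $\sigma$ is an acyclic fibration onto a fiber of $\widehat E\to B$. Hence
$\Sec$ is a functor from $\Ext(B)$ to $\Fun((\Delta/B)^{\op},\Fwe)$.

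The maps $u_\sigma$ induce, by adjunction, a natural transformation
$\Phi\to\Sec(\asm\Phi)$. We have seen that it is a weak equivalence at vertices, so it is
one everywhere. Restricting maps $\Delta[n]\times\Delta[n]\to\widehat E$ to the diagonal
gives a natural map $\asm\Sec(p)\to\widehat E$ over $B$. Its composite with $u_v$ is the
identity of the fiber of $\widehat E$ over $v$. It is thus a weak equivalence on all
homotopy fibers, and hence a weak equivalence. The zig-zag
$\asm\Sec(p)\to\widehat E\leftarrow E$ completes the proof that $\asm$ and $\Sec$ are
homotopy inverse. The last assertion follows from Theorem B and \ref{cor cores}.
\end{proof}

\begin{proof}[Proof of Theorem A]
For a set $U$ of spaces, a subscript $U$ denotes the full subcategory on the objects made
of spaces in $U$. Call $U$ {\bf saturated} if it contains $X$, is closed under
$-\times F$, and if the following subcategories are cores:
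\[
(\Xwe)_U\subset\Xwe,\qquad
\Ext(B)_U\subset\Ext(B)\quad\text{for all $B$ in }(\Xwe)_U .
\]
Every set $U_0$ containing $X$ lies in a saturated set. Indeed, given $U_k$, use
\ref{thm core}, \ref{prop ext}(2) and \ref{prop cores}(2) to enlarge each of these
subcategories, formed for $U_k$, to a core. Obtain $U_{k+1}$ from $U_k$ by adding all
spaces that occur in these cores, and all $B\times F$ with $B\in U_k$. By
\ref{prop cores}(3), the set $\bigcup U_k$ is saturated.

For saturated $U$, consider the opfibration of small categories
\[
t\colon\Fib(X,F)_U\longrightarrow(\Xwe)_U .
\]
Its transition functors are weak equivalences by \ref{prop ext}(1) and \ref{cor cores}.
By \ref{pt classical}(3), its homotopy fiber over $X$ is the nerve of $\Ext(X)_U$, which
is weakly equivalent to $\map(X,B\we(F,F))$. The nerve of its base is a model of the
connected space $B\we(X,X)$. The functor $B\mapsto(B\times F\to B)$ is a section.

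It remains to see that $\Fib(X,F)_U$ is a core. A small subcategory containing it lies in
$\Fib(X,F)_{U'}$ for some saturated $U'\supset U$. The inclusion
$\Fib(X,F)_U\subset\Fib(X,F)_{U'}$ induces inclusions of cores on the bases and on the
fibers over $X$. These are weak equivalences and the bases are connected, so the
inclusion itself is a weak equivalence.
\end{proof}

\end{document}
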